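# THE IRRATIONALITY OF PRODUCTS AND SYMMETRIC PRODUCTS OF CURVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** A divisibility theorem is proved for the degree of rational maps from products of symmetric powers of branched covers. It is deduced that a product of $n$ hyperelliptic curves of genus at least $2^{n-1}$ has degree of irrationality $2^n$, which answers a question of Chen and Martin in this range. The degree of irrationality and the connecting gonality of products and symmetric products of general curves of given gonality and large genus are computed for any number of factors. The equality between the covering gonality of $C^{(n)}$ and the gonality of $C$, predicted by Bastianelli and Picoco and known for $n\le4$, is proved for all $n$ and every curve of genus at least $28n$.

## 1. Introduction

The gonality of a complex curve is the least degree of a map from it onto $\mathbb P^1$. For a projective variety $W$ of higher dimension this notion splits into several birational invariants [5]. The *degree of irrationality* $\operatorname{irr}(W)$ is the least degree of a dominant rational map $W\dashrightarrow\mathbb P^{\dim W}$. The *covering gonality* and the *connecting gonality* are the least gonalities of irreducible curves through one and through two general points. One has
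$$\operatorname{cov.gon}(W)\le\operatorname{conn.gon}(W)\le\operatorname{irr}(W).$$
These numbers are hard to compute even for the varieties built directly from curves: the products $C_1\times\dots\times C_n$ and the symmetric products $C^{(n)}$.

On the side of the degree of irrationality, the gonal pencils give the upper bounds $\prod\operatorname{gon}(C_i)$ and $\operatorname{gon}(C)^n$. Bastianelli [4] proved that $\operatorname{irr}(C^{(2)})=4$ for hyperelliptic curves of genus at least 4, and Izadi, Martin and Zhang [12] have treated symmetric squares of curves of higher gonality. Chen and Martin [7] showed that the upper bound is attained by products of two hyperelliptic curves, and by products of two curves of large genus whose gonal maps do not factor. In [8] they ask for the degree of irrationality of a product of $n$ very general hyperelliptic curves. The lower bound available for such a product is $n+1$ [1], whereas the upper bound is $2^n$.

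On the side of the covering gonality, $C^{(n)}$ is swept out by copies of $C$, so that $\operatorname{cov.gon}(C^{(n)})\le\operatorname{gon}(C)$. Equality was proved by Bastianelli [4] for $n=2$ and genus $g\ge3$. Bastianelli and Picoco [6] proved it for $n=3,4$ and $g>n$, apart from two cases. They suggest that it holds whenever $g>n$, and point out that their method stops at $n=4$.

All these results concern at most four factors. Our aim is to deal with any number of them, and the contents of the paper are the following.

Part 2 recalls the trace method of Mumford [15], in the form of *null correspondences*.

Part 3 contains the divisibility theorem. The traces of the forms of *all* degrees are added up into a single identity, which counts points of a fibre. It shows that the expected degree divides the actual one. The theorem holds for factors of any dimension, and it gives the degree of irrationality of products and symmetric powers of cyclic covers of projective space branched in large degree.

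Part 4 applies it to curves. For general curves of given gonalities and sufficiently large genera, we find
$$\operatorname{irr}(C_1\times\dots\times C_n)=\prod_i\operatorname{gon}(C_i),\qquad \operatorname{irr}(C^{(n)})=\operatorname{gon}(C)^n,$$
with the same values for the connecting gonality. For products of hyperelliptic curves no generality is needed, and genus $2^{n-1}$ is enough.

In Part 5 we prove that $\operatorname{cov.gon}(C^{(n)})=\operatorname{gon}(C)$ for every curve of genus at least $28n$, and for every curve of gonality at least $4n-4$.

Two ranges remain open. We do not determine the degree of irrationality of a hyperelliptic product having a factor of genus less than $2^{n-1}$. Nor do we settle the prediction of [6] when $n<g<28n$ and $\operatorname{gon}(C)<4n-4$.

## 2. Null correspondences

### 1. Definitions

Varieties are irreducible and defined over $\mathbb C$, and the curves $C$, $C_i$ are smooth and projective. The classical results on curves that we use are in [3].

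A rational differential form on a variety is called *regular* if it is holomorphic on a smooth projective model. Regular forms are preserved by pull-back under dominant rational maps, and by trace under generically finite ones ([11], [15]).

**Definition 1.** A *null correspondence* of degree $d$ on a projective variety $W$ consists of a finite étale morphism $\pi\colon Z\to B$ of degree $d$ between smooth varieties, a dominant morphism $u\colon Z\to W$ with $(\pi,u)$ injective, and a vector field $\xi$ on $B$, such that
$$\iota_\xi\operatorname{Tr}_\pi(u^*\alpha)=0$$
for every regular form $\alpha$ of positive degree on $W$.

This is a variant of the correspondences with null trace of [4] and [5]. We shrink $B$ whenever convenient. If all the conditions hold except injectivity, we replace $Z$ by its image in $B\times W$ and obtain a null correspondence whose degree divides $d$.

Over a small ball $\Delta$ around a general point $y\in B$, the correspondence is given by $d$ distinct submersions $z_1,\dots,z_d\colon\Delta\to W$, its *sheets*. The defining condition reads
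$$\sum_{a=1}^d\iota_\xi\,z_a^*\alpha=0.\tag{1}$$
Since $Z$ is irreducible, monodromy permutes the sheets transitively. If $q\colon W\to W'$ is a dominant morphism, the distinct maps among the $q\circ z_a$ are the sheets of a null correspondence on $W'$. Their number divides $d$.

### 2. The case of symmetric products

From now on
$$W=X_1^{(n_1)}\times\dots\times X_r^{(n_r)},\tag{2}$$
where the $X_i$ are smooth projective varieties of positive dimension and $X^{(n)}=X^n/S_n$.

A section $\omega\in H^0(X,K_X)$ defines a form $\omega^{(n)}$ on $X^{(n)}$ whose pull-back to $X^n$ is $\sum_j\operatorname{pr}_j^*\omega$. It is regular, being a constant multiple of the trace of $\operatorname{pr}_1^*\omega$. When $X=X_i$, we use the same symbol for its pull-back to $W$.

The $i$th component of a sheet is an unordered family of $n_i$ maps $p\colon\Delta\to X_i$, which we call its *branches of type $i$*. Different sheets may share branches. Let $\Sigma_i$ be the set of distinct branches of type $i$ of all the sheets. A branch *moves* if $dp(\xi)$ is not identically zero, and the correspondence is *mobile* if all its branches move.

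We take $y$ so general that distinct branches of the same type have distinct values at $y$, and that $dp(\xi)\ne0$ at $y$ for every moving branch. A branch is often identified with its value at $y$.

**Lemma 1.**

1. *Let $T$ be a variety, $Z\dashrightarrow T\times\mathbb P^1$ a dominant map of degree $d$, and $u\colon Z\dashrightarrow W$ a dominant map. If $s$ is an affine coordinate on $\mathbb P^1$, these data and $\xi=\partial/\partial s$ define a null correspondence of degree dividing $d$.*
2. *$W$ has a mobile null correspondence of degree at most $\operatorname{conn.gon}(W)$.*
3. *A dominant map $W\dashrightarrow V$ of degree $d$, to a variety with no regular forms of positive degree, defines a mobile null correspondence of degree $d$.*

*Proof.* 1) We can take $T$ smooth and projective. The trace of $u^*\alpha$ is holomorphic on $T\times\mathbb P^1$. It is therefore pulled back from $T$, and is killed by $\iota_\xi$.

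2) By the usual spreading-out argument (see [5]), there is a family $Z\to T$ of irreducible curves, with a map $u\colon Z\to W$ such that $Z\times_TZ\to W\times W$ is dominant, and a $T$-map $Z\dashrightarrow T\times\mathbb P^1$ of degree $\operatorname{conn.gon}(W)$. We apply 1).

Suppose that a branch of type $i$ does not move. Then, for $t$ in an analytic open set, the $i$th components of all the points of $u(Z_t)$ contain one fixed point of $X_i$. This is impossible, since the $i$th components of two general points of $W$ are disjoint.

3) We take for $Z$ an open subset of $W$. All the traces vanish, so that $\xi$ is arbitrary. The branches are submersions, and they all move if $\xi$ has a general value at $y$. ∎

## 3. The divisibility theorem

### 1. Separating covers

**Definition 2.** Let $f\colon X\to Y$ be a finite surjective morphism of smooth projective varieties, and $A\subset Y$ a finite set outside the branch locus. We say that $f$ *separates* $A$ if the following holds. Given $b\in A$, an element $\eta$ of the fibre of $K_Y$ at $b$, and a function $F$ on $f^{-1}(b)$ with sum zero, there is $\omega\in H^0(X,K_X)$ which equals $F(p)f^*\eta$ at each $p\in f^{-1}(b)$ and vanishes at the other points of $f^{-1}(A)$.

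Let $W$ be as in (2), let $f_i\colon X_i\to Y_i$ be such morphisms, of degrees $\gamma_i$, and put
$$\Gamma=\gamma_1^{n_1}\cdots\gamma_r^{n_r}.$$

**Theorem 1.** *Consider a mobile null correspondence of degree $d$ on $W$. If at a general point $y$ each $f_i$ separates $f_i(\Sigma_i)$, then $\Gamma$ divides $d$.*

*Proof.* We call the maps $f_i\circ p\colon\Delta\to Y_i$, with $p\in\Sigma_i$, the *base branches of type $i$*. Let $\mathcal B$ be the set of all base branches, different types being kept apart.

We may assume that distinct base branches of the same type have distinct values at $y$, all outside the branch locus. Since $u$ is dominant, the branches of any one sheet lie over distinct base branches. Together, these base branches define a submersion $\Delta\to\prod Y_i^{n_i}$.

a) *The test forms.* For each $b\in\mathcal B$, of type $i$, choose a point $p_b\in f_i^{-1}(b(y))$ and a non-zero element $\eta_b$ of the fibre of $K_{Y_i}$ at $b(y)$. Let $F_b$ be the function on $f_i^{-1}(b(y))$ with value $\gamma_i-1$ at $p_b$ and $-1$ elsewhere. It has sum zero, so Definition 2 provides a form $\omega_b$ on $X_i$.

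For a sheet $z_a$, put $F_b(a)=F_b(p)$ if $z_a$ has a branch $p$ over $b$, and $F_b(a)=0$ otherwise. At the point $y$ we then have
$$z_a^*\,\omega_b^{(n_i)}=F_b(a)\,\theta_b,\qquad\theta_b=b^*\eta_b .$$
The covector $\theta_b$ does not depend on $a$.

b) *For every non-empty $S\subset\mathcal B$,*
$$\sum_{a=1}^d\ \prod_{b\in S}F_b(a)=0.\tag{3}$$
If no sheet has branches over all the elements of $S$, every term is zero. Otherwise the maps $b\in S$ define a submersion $h$ to a product of copies of the $Y_i$, and $\theta_S=\bigwedge_{b\in S}\theta_b$ is the pull-back by $h$ of a volume element. By mobility $dh(\xi)\ne0$, and hence $\iota_\xi\theta_S\ne0$.

Equation (1), applied to the exterior product of the forms $\omega_b^{(n_i)}$ with $b\in S$, says that the left side of (3) times $\iota_\xi\theta_S$ is zero. This proves (3).

c) *The count.* Adding the equations (3), together with the term $d$ given by $S=\emptyset$, we obtain
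$$\sum_{a=1}^d\ \prod_{b\in\mathcal B}\bigl(1+F_b(a)\bigr)=d.\tag{4}$$
For $b$ of type $i$, the factor $1+F_b(a)$ equals

- $1$, if $z_a$ has no branch over $b$;
- $\gamma_i$, if its branch over $b$ passes through $p_b$;
- $0$, in the remaining case.

Thus the $a$th term of (4) is $\Gamma$ if all the branches of $z_a$ pass through chosen points, and is zero otherwise. Therefore $d$ is a multiple of $\Gamma$. ∎

### 2. The case of cyclic covers

**Corollary 1.** *Let $X_i\to\mathbb P^{m_i}$ be a cyclic cover of degree $\gamma_i\ge2$, branched along a smooth hypersurface of degree $\gamma_i\ell_i$. If $\ell_i\ge m_i+n_i(\Gamma-1)$ for all $i$, then*
$$\operatorname{irr}(W)=\operatorname{conn.gon}(W)=\Gamma.$$

*Proof.* The symmetric powers of a projective space are rational [14], so that $\operatorname{irr}(W)\le\Gamma$.

Dropping the index, write the cover as $w^\gamma=G(x)$. It has the canonical forms $P\,\Omega/w^j$, where $1\le j<\gamma$, $\Omega$ is the Euler form of $\mathbb P^m$, and $P$ is homogeneous of degree $j\ell-m-1$. On an unramified fibre the $w^{-j}$ give a basis of the functions with sum zero. Polynomials of degree at least $\ell-m-1$ interpolate on any $\ell-m$ points. Hence the cover separates every set of at most $\ell-m$ points outside the branch locus.

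A null correspondence of degree $d<\Gamma$ has $|\Sigma_i|\le n_i(\Gamma-1)$. By Theorem 1 it cannot be mobile, and we conclude by Lemma 1. ∎

## 4. The degree of irrationality of products of curves

In this part the $X_i$ are curves $C_i$ and $Y_i=\mathbb P^1$.

### 1. Curves with a distinguished pencil

We use the residue criterion. A family of principal parts on a curve comes from a rational function if and only if, for every holomorphic 1-form, the sum of the residues of their products with the form is zero.

**Lemma 2.** *For a mobile null correspondence, each reduced divisor $\Sigma_i$ is the polar divisor of a rational function on $C_i$.*

*Proof.* Let $\mu_p>0$ be the number of sheets containing the branch $p$. For $\alpha=\omega^{(n_i)}$, equation (1) becomes
$$\sum_{p\in\Sigma_i}\mu_p\,\omega(dp(\xi))=0 .$$
Let $t_p$ be a local parameter at $p$. By the criterion, there is a function whose principal parts are $\mu_p\,dt_p(dp(\xi))/t_p$. None of them is zero. ∎

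**Definition 3.** A map $f\colon C\to\mathbb P^1$ has property $(P_N)$ if every rational function on $C$ of degree at most $N$ belongs to $\mathbb C(f)$.

**Lemma 3.** *Let $f$ have degree $\gamma\ge2$ and let $C$ have genus $g$. Then $(P_N)$ holds in each of the following cases:*

1. *$f$ does not factor non-trivially and $g>(\gamma-1)(N-1)$;*
2. *$f$ is a general simply branched cover and $g\ge2N-1$.*

*Proof.* Both statements are classical (see [2] for the second). A simply branched cover does not factor. So in either case a function $h\notin\mathbb C(f)$ of degree $N'\le N$ makes $(f,h)$ birational onto a curve in $\mathbb P^1\times\mathbb P^1$.

The genus formula gives $g\le(\gamma-1)(N'-1)$, which proves 1).

For 2), we may assume $N\ge2$. Irreducible curves of this bidegree and geometric genus $g$ depend on at most $2\gamma+2N'+g-1$ parameters. Modulo $\mathrm{PGL}_2\times\mathrm{PGL}_2$, at most $2\gamma+2N'+g-7$ remain. When $g\ge2N'-1$, this is less than the dimension $2g+2\gamma-5$ of the space of covers. ∎

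**Theorem 2.** *Let $W=C_1^{(n_1)}\times\dots\times C_r^{(n_r)}$, let $f_i\colon C_i\to\mathbb P^1$ have degree $\gamma_i$, and put $\Gamma=\prod\gamma_i^{n_i}$.*

1. *If each $f_i$ has property $(P_{n_id})$, a mobile null correspondence of degree $d$ on $W$ can exist only if $\Gamma$ divides $d$.*
2. *If each $f_i$ has property $(P_{n_i(\Gamma-1)})$, then $\operatorname{irr}(W)=\operatorname{conn.gon}(W)=\Gamma$. Moreover, every generically finite dominant map from $W$ to a variety with no regular forms of positive degree has degree at least $\Gamma$.*

*Proof.* 1) We check the hypothesis of Theorem 1, dropping the index $i$. The divisor $\Sigma$ has degree at most $nd$, so that all the functions in $H^0(C,\mathcal O(\Sigma))$ belong to $\mathbb C(f)$. By Lemma 2, $\Sigma=f^*A$ with $A=f(\Sigma)$. Thus
$$H^0(C,\mathcal O(\Sigma))=f^*H^0(\mathbb P^1,\mathcal O(A)).$$

By the residue criterion, the values along $\Sigma$ of holomorphic 1-forms fill the annihilator of the principal parts of these functions. In local parameters pulled back from $\mathbb P^1$, those principal parts are constant along each fibre. The annihilator therefore contains every family of values with sum zero on each fibre, and $f$ separates $A$. (Compare [7], where a similar separation lemma is proved.)

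2) The $f_i$ induce a map $W\to\prod\mathbb P^{n_i}$ of degree $\Gamma$. By 1), there is no mobile null correspondence of smaller degree. We conclude by Lemma 1. ∎

Combining this with Lemma 3 we obtain:

**Corollary 2.**

1. *If $C_1,\dots,C_n$ are general curves of gonalities $\gamma_1,\dots,\gamma_n\ge2$ and genera at least $2\gamma_1\cdots\gamma_n-3$, their product has degree of irrationality and connecting gonality $\gamma_1\cdots\gamma_n$.*
2. *If $C$ is a general curve of gonality $\gamma\ge2$ and genus $g\ge2n(\gamma^n-1)-1$, then*
$$\operatorname{irr}(C^{(n)})=\operatorname{conn.gon}(C^{(n)})=\gamma^n .$$
*The same holds for every hyperelliptic curve of genus $g\ge n(2^n-1)$, with $\gamma=2$.*

For symmetric squares, the genus bounds of [4] and [12] are better than these.

### 2. The case of hyperelliptic curves

**Theorem 3.** *Let $n\ge2$, and let $C_1,\dots,C_n$ be any hyperelliptic curves of genera $g_i\ge2^{n-1}$. Then $W=C_1\times\dots\times C_n$ satisfies*
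$$\operatorname{irr}(W)=\operatorname{conn.gon}(W)=2^n .$$
*Every generically finite dominant map from $W$ to a variety with no regular forms of positive degree has degree at least $2^n$.*

*Proof.* By Lemma 1, it is enough to exclude a mobile null correspondence of degree $d<2^n$.

Write $C_i$ as $w_i^2=G_i(x_i)$. Its holomorphic 1-forms are the $P(x_i)\,dx_i/w_i$ with $\deg P<g_i$. At the point $y$ we may assume that $x_i$ is finite and $w_i\neq0$ on all the sheets. Let $k_i$ be the number of distinct values of $x_i$ on the sheets; it divides $d$.

If $k_i\le g_i$, interpolation shows that the double cover $x_i$ separates these values. Call $i$ *exceptional* if $k_i>g_i$. In that case $k_i>d/2$, so that $k_i=d$ and $x_i$ takes a different value on each sheet.

For every non-empty set $I$ of indices, the first sheet pulls back $\bigwedge_{i\in I}dx_i$ to a form whose contraction with $\xi$ is non-zero. By (1), therefore, no product $\bigwedge_{i\in I}\omega_i$ of holomorphic 1-forms on the $C_i$ can be non-zero on the first sheet and zero on all the others. We distinguish three cases.

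a) *No index is exceptional.* Then Theorem 1 gives $2^n\mid d$, which is absurd.

b) *Two indices $i\ne j$ are exceptional.* We have $d-1\le(g_i-1)+(g_j-1)$. We can thus choose $\omega_i$ and $\omega_j$ non-zero on the first sheet, in such a way that one of them vanishes on each of the other sheets. The form $\omega_i\wedge\omega_j$ gives a contradiction. (This extends the argument of [7, Theorem A].)

c) *Exactly one index, say $n$, is exceptional.* Project the correspondence to $C_1\times\dots\times C_{n-1}$. The degree $d'$ of the result divides $d$, and it is a multiple of $2^{n-1}$ by Theorem 1. Hence $d'=d$, which means that a sheet is determined by its first $n-1$ components.

It follows that at most $2^{n-1}\le g_n$ sheets, the first included, have the same $x_1,\dots,x_{n-1}$ as the first. Choose $\omega_n$ non-zero on the first sheet and zero on the rest of these. For $i<n$, choose $\omega_i$ non-zero on the first sheet and zero on those with a different value of $x_i$. Then $\omega_1\wedge\dots\wedge\omega_n$ gives a contradiction. ∎

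For $n=2$ the bound on the genus cannot be lowered, since a product of two elliptic curves has degree of irrationality 3 ([10], [13]).

For any $n$, the bound $2^{n-1}$ marks the point where effective zero-cycles of degree less than $2^n$ appear. Fix Weierstrass points $o_i\in C_i$, and let $(p_1,\dots,p_n)$ be any point of $W$. By Riemann–Roch there is an effective divisor $R$ of degree $g_n$ such that $2^{n-1}p_n+R\sim(2^{n-1}+g_n)o_n$. If bars denote the hyperelliptic involutions, the effective cycle
$$(p_1+\bar p_1)\times\dots\times(p_{n-1}+\bar p_{n-1})\times p_n\ +\ o_1\times\dots\times o_{n-1}\times R$$
contains the given point and is rationally equivalent to $(2^{n-1}+g_n)(o_1,\dots,o_n)$. Its degree is less than $2^n$ exactly when $g_n<2^{n-1}$.

## 5. The covering gonality of symmetric products

### 1. Reduction to a configuration of divisors

Let $C$ have genus $g$ and gonality $\gamma$, and let $n\ge2$ with $g\ge2n$. Suppose that $\operatorname{cov.gon}(C^{(n)})<\gamma$.

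Then there is a family of curves $Z\to T$ with a dominant map $u\colon Z\to C^{(n)}$, non-constant on the general fibre, and a $T$-map $Z\dashrightarrow T\times\mathbb P^1$ of degree less than $\gamma$. After shrinking, the incidence variety $\{(z,p):p\in u(z)\}$ is finite and étale over $Z$. Choose a component of it on which $p$ moves along the curves, and let $k\le n$ be its degree over $Z$. It defines a dominant map $Z\to C^{(k)}$.

Lemma 1 now gives a mobile null correspondence on $C^{(k)}$, of degree $d<\gamma$, whose monodromy is transitive on the set $\Sigma$ of branches. We regard its sheets as distinct $k$-element subsets $D_1,\dots,D_d$ of $\Sigma$. By transitivity, every branch belongs to the same number $\mu$ of sheets, so that $\mu|\Sigma|=dk$. By Lemma 2, $|\Sigma|\ge\gamma>d$. Hence $k>\mu$, and in particular $k\ge2$.

For $E\subset\Sigma$, let $\langle E\rangle\subset H^0(C,K_C)^*$ be the span of the evaluations at the points of $E$. By Riemann–Roch,
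$$h^0(E)=|E|+1-\dim\langle E\rangle .$$
We take $y$ so that all these dimensions are constant near $y$. Since each $D_a$ is a general divisor of degree $k$, we have $\dim\langle D_a\rangle=k$.

The next lemma is the Cayley–Bacharach property used in [4] and [6].

**Lemma 4.** *A subspace $U\subset H^0(C,K_C)^*$ that meets $\langle D_a\rangle$ non-trivially for every $a\ne1$ also meets $\langle D_1\rangle$ non-trivially. In particular, $d\ge2$.*

*Proof.* Otherwise there are $\omega_1,\dots,\omega_k$ that vanish on $U$ and restrict to a basis of $\langle D_1\rangle^*$. The volume form $\omega_1^{(k)}\wedge\dots\wedge\omega_k^{(k)}$ is non-zero at $D_1$ and zero at the other $D_a$. As the first sheet is a submersion whose derivative along $\xi$ is non-zero, this contradicts (1). ∎

**Lemma 5.** *One has $\mu\ge2$.*

*Proof.* We use Rado's theorem [16]: subspaces $U_a$ of a vector space have linearly independent representatives if and only if $\dim\sum_{a\in J}U_a\ge|J|$ for all $J$.

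By Lemma 4, the images of the $\langle D_a\rangle$, $a\ne1$, modulo $\langle D_1\rangle$ have no independent representatives. There are therefore $d'$ sheets, with $2\le d'\le d$ and $D_1$ among them, whose union $E$ satisfies
$$\dim\langle E\rangle\le k+d'-2 .$$
(A bound of this kind is the main tool of [6].) Since $d'\le\gamma-1\le(g+1)/2$ and $2k\le g$, we get $\dim\langle E\rangle\le g-2$. Thus $E$ is special and not canonical.

Suppose $\mu=1$. Then $|E|=kd'$, and Clifford's theorem gives $kd'/2\le\dim\langle E\rangle\le k+d'-2$. This means that $(k-2)(d'-2)\le0$, so equality holds in Clifford's theorem. Then $C$ is hyperelliptic, contrary to $\gamma>d\ge2$. ∎

### 2. A pencil through many general points

**Lemma 6.** *There is a subset $E\subset\Sigma$ such that $|\mathcal O(E)|$ is a base-point-free pencil, and such that $m=\deg E$ and $j=|E\cap D_1|$ satisfy*
$$j\ge3,\qquad m\le4j-5,\qquad m-j\le d-2 .$$

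*Proof.* a) *A greedy choice.* Choose successively points of $\Sigma\setminus D_1$, each lying in at least two sheets that contain none of the previous points, and stop when this is no longer possible. Say that $t$ points have been chosen, and that $c$ sheets contain at least one of them. We call these sheets *covered*. The other $v=d-1-c$ sheets different from $D_1$ are *uncovered*.

By Lemmas 4 and 5 we have $t\ge1$, and $c\ge\mu+2(t-1)$. The number $\sigma=c-t$ therefore satisfies
$$\sigma\ge t\ge1,\qquad\sigma\ge\mu-1,\qquad c\le2\sigma .$$

b) *There are few uncovered sheets.* Let $P$ be the set of points outside $D_1$ that belong to an uncovered sheet. Since the process has stopped, each of them lies in exactly one uncovered sheet, and so in $\mu-1$ covered ones. Hence $(\mu-1)|P|\le ck$.

On the other hand, each point of $D_1$ lies in $\mu-1$ other sheets, so that $|P|\ge vk-k(\mu-1)$. It follows that
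$$v\le\mu-1+\frac c{\mu-1}.$$
The right side is at most $2\sigma+1$ if $\mu=2$, and at most $2\sigma$ if $\mu\ge3$.

c) *The pencil.* Let $Q$ consist of the $t$ chosen points and of one point of $D_a\setminus D_1$ for each uncovered sheet $D_a$. Then
$$|Q|=t+v=d-1-\sigma,\qquad|Q|\le3\sigma+1 .$$
The set $Q$ is disjoint from $D_1$ and meets every other sheet. By Lemma 4, the evaluations at the points of $D_1\cup Q$ are linearly dependent.

Let $E$ be a minimal dependent subset. Then $h^0(E)=2$ and $|\mathcal O(E)|$ has no base points, so that $m\ge\gamma\ge d+1$. We also have $m-j\le|Q|=d-1-\sigma\le d-2$. Together these give $j\ge\sigma+2\ge3$. Finally, $m\le j+3\sigma+1\le4j-5$. ∎

### 3. The gonality theorem

We need the theorem of Fulton, Harris and Lazarsfeld [9] for pencils: on any curve, if $\dim W^1_a\ge2$, then $W^1_{a-1}$ is non-empty and has dimension at least $\dim W^1_a-2$.

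**Theorem 4.** *Let $C$ be any curve of genus $g$, and let $n\ge2$. If $g\ge28n$, or if $\operatorname{gon}(C)\ge4n-4$, then*
$$\operatorname{cov.gon}(C^{(n)})=\operatorname{gon}(C).$$

*Proof.* In both cases $g\ge2n$; in the second, this follows from $g\ge2\gamma-3$. The inequality $\le$ is clear. Suppose that it is strict, and take $E$ as in Lemma 6. Then $\gamma\le m\le4j-5\le4n-5$, which settles the second case. Assume from now on that $g\ge28n$.

1) *The double of the pencil has many sections.* As $y'$ varies near $y$, the same set of branches gives divisors $E(y')$, each defining a complete base-point-free pencil. The map $y'\mapsto E(y')$ has rank at least $j$, because $j$ of the points belong to $D_1$ and the first sheet is a submersion.

The differential of the Abel map at $E(y')$ has a one-dimensional kernel. Hence the Zariski tangent space to $W^1_m$ at $L=\mathcal O(E(y'))$ has dimension at least $j-1$. By the base-point-free pencil trick, its dimension is
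$$g-2h^0(K_C-L)+h^0(K_C-2L)=h^0(2L)-3 .$$
Thus $h^0(2L)\ge j+2$.

2) *The system $|2L|$ is not birational.* Otherwise $C$ is birational to a non-degenerate curve of degree $2m<8j$ in a projective space of dimension at least $j+1$. Castelnuovo's bound would give
$$g\le\sum_{i\ge1}\max(0,\,2m-1-ij)<\sum_{i=1}^7(8-i)j=28j\le28n .$$

3) *The pencils come from a fixed curve.* By 2), the map given by $|2L|$ factors through a morphism $f\colon C\to C'$ of degree $e\ge2$, where $C'$ is the normalization of the image. The function defining $|L|$ is a quotient of sections of $2L$. Consequently $E(y')=f^*E'$, with $h^0(E')=2$ and $h^0(2E')=h^0(2L)$.

The curve $C'$ is not rational, for then $\deg E'=1$ and $h^0(2L)=3<j+2$.

Up to isomorphism of the target, $C$ has only countably many maps onto curves of positive genus. For each of them, the condition that $E(y')$ be the pull-back of a divisor with $h^0\ge2$ is closed and analytic in $y'$. By Baire's theorem, one map $f$ serves for all $y'$ in an open set. The corresponding divisors $E'$ move in a family of dimension at least $j$ and have $h^0(E')=2$. Therefore
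$$\dim W^1_{m/e}(C')\ge j-1 .$$

4) *Conclusion.* Applying the theorem of [9] to $C'$ a total of $\lfloor(j-1)/2\rfloor$ times, we find $\operatorname{gon}(C')\le m/e-\lfloor(j-1)/2\rfloor$. Hence
$$\gamma\le e\operatorname{gon}(C')\le m-2\Bigl\lfloor\frac{j-1}2\Bigr\rfloor\le m-j+2\le d ,$$
the last inequality by Lemma 6. This contradicts $d<\gamma$. ∎

To sum up, for a general curve of gonality $\gamma$ and sufficiently large genus, the covering gonality of $C^{(n)}$ is $\gamma$, while its connecting gonality and its degree of irrationality are both $\gamma^n$.
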